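\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\Av}{\mathsf A}

\title{A Boltzmann law for the steady state of many jamming run-and-tumble particles with attractive forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ run-and-tumble particles on a ring that jam on contact and feel weak long-range forces. The tumbling mechanism is any finite Markov chain with zero mean velocity. The density, the speeds and the tumbling rates stay fixed as $N\to\infty$, so the system remains far from equilibrium and its invariant measure is not explicit. We prove a large deviation principle for the trajectories of the density. We then show that the steady state obeys a macroscopic Boltzmann law: a profile $\rho$ has probability $\exp(-N(\cE(\rho)-\min\cE)/T+o(N))$. Here $T$ is the diffusivity of one free particle, and the free energy $\cE$ is obtained by integrating the mechanical pressure. This second result requires a condition on the critical points of $\cE$, which we verify without long-range interaction, for a cosine attraction, and for every smooth interaction in a generic external potential. As an application we prove a clustering phase transition. Its threshold tends to zero at high density, whereas for Brownian particles it does not depend on the density.
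\end{abstract}

\section{Introduction}

A run-and-tumble particle (RTP) propels itself at a velocity that changes at random times. RTPs that cannot overlap pile up against each other, and the resulting clusters are a basic example of collective behavior out of equilibrium~\cite{CT15}. The steady state is known exactly for very few particles. Two jamming RTPs on a ring were solved in~\cite{SEB16,HGM23}, and their mixing was studied in~\cite{GHM24}. Hahn~\cite{Hahn25} combined jamming with the attractive forces of~\cite{LMS21}, and obtained the invariant measure and relaxation rates of a pair. Three particles were solved in~\cite{HGM25}. These invariant measures contain Dirac masses and relaxation terms that Gibbs measures do not have, and they quickly become intractable as particles are added. Yet the questions behind this work concern large systems. Which configurations are typical? When does attraction create a macroscopic cluster, and on what time scale? How far is the system from equilibrium?

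For a large system, the object that plays the role of a free energy is the large deviation rate function of the density~\cite{MFT15}. For interacting active particles, fluctuation theories have been developed mainly in two settings. The first is that of lattice gases whose propulsion and tumbling rates vanish with the system size, so that they are locally at equilibrium~\cite{KEBT18,Erignoux21,ARKL23}. The second is that of particles that can cross, treated recently by field-theoretic methods in~\cite{TLS26}. The authors of~\cite{TLS26} point out that jamming has prevented the derivation of closed equations for particles that cannot cross. A separate line of work proposes to build the thermodynamics of active matter on the mechanical pressure~\cite{TB15,DMB21}. For active hard rods, this pressure was studied by simulations and scaling arguments in~\cite{SRM23}. The proposal cannot be taken for granted, since the Maxwell construction that it suggests fails for active Brownian spheres~\cite{Solon15}.

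We show that it is exact in one dimension. We determine the dynamical and stationary rate functions of $N$ jamming RTPs at fixed density, speeds and tumbling rates. They are those of an equilibrium fluid with the same pressure, at a temperature equal to the single-particle diffusivity. To our knowledge, this is the first large deviation principle for the steady state of hard-core active particles in this regime.

The usual proofs of such results rely on explicit local equilibria, which are not available here. We use three ideas instead. First, the integrated contact forces solve a Skorokhod problem, whose least-element property~\cite{HR81} makes them convex and Lipschitz in the velocities. This yields an equation of state, through comparison arguments in the spirit of~\cite{CSW05}. Second, the weak transport inequality of Marton and Samson~\cite{Marton96,Samson00} shows that an exponentially rare velocity history can be written as an average of typical histories plus a square-integrable macroscopic force. Because contact forces are monotone, the effect of that force can be identified with the integral solutions of B\'enilan and Brezis~\cite{BB72,Brezis73}. Third, a balance of probability fluxes, inspired by~\cite{FW12}, identifies the stationary rate function even when the free energy is not convex.

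The model and the results are presented next. Section~\ref{sec:eos} constructs the equation of state and Section~\ref{sec:dyn} treats the trajectories. Section~\ref{sec:inv} deals with the invariant measures and the convergence towards them. Section~\ref{sec:clu} studies critical points and clustering.

\subsection{Model}

Let $\mathcal Q$ be an irreducible transition-rate matrix on a finite set $\Sigma$, with invariant law $\pi_{\mathcal Q}$. Let $v:\Sigma\to\R$ be a nonzero function with $\pi_{\mathcal Q}(v)=0$. Let $\chi$ solve $-\mathcal Q\chi=v$ with $\pi_{\mathcal Q}(\chi)=0$, and set
\[
T=\pi_{\mathcal Q}(v\chi)>0,\qquad \bar v=\max|v|,\qquad \bar\chi=\max|\chi|.
\]
The mean square displacement of a free particle grows like $2Tt$. For the instantaneous tumbles of~\cite{Hahn25}, with speed $v$ and rate $\omega$, one has $T=v^2/(2\omega)$. For the finite tumbles of that paper, $T=v^2\beta/(\alpha(\alpha+\beta))$.

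Let $\sigma_1,\dots,\sigma_N$ be independent chains with rates $\mathcal Q$. Write $v_i=v(\sigma_i)$ and $S_i(t)=\int_0^tv_i$. The particles live on a ring of length $NL$, where $L>0$ is fixed. We lift their positions to $x_1\le\dots\le x_N\le x_1+NL$, and set $x_{i+N}=x_i+NL$ and $g_i=x_{i+1}-x_i$. The external potential $V$ and the pair potential $W$ are $C^2$ and $L$-periodic, and $W$ is even.

\begin{Def}[Jamming run-and-tumble process]
The positions solve
\begin{equation}\label{eq:model}
\dot x_i=u_i+p_{i-1}-p_i,\qquad g_i\ge0,\qquad p_i\ge0,\qquad p_ig_i=0,
\end{equation}
where $p_i$ is the contact force between particles $i$ and $i+1$, and the free velocities are
\[
u_i=v_i-\frac1NV'\Big(\frac{x_i}N\Big)-\frac1{N^2}\sum_{j=1}^NW'\Big(\frac{x_i-x_j}N\Big).
\]
\end{Def}

Equation~\eqref{eq:model} says that $u-\dot x$ lies in the normal cone of the convex set of ordered configurations. It therefore has a unique solution~\cite{Brezis73}, and the same is true for any prescribed bounded measurable $u(t)$. Summing~\eqref{eq:model} over a maximal cluster shows that, at almost every time, the cluster moves at the mean free velocity of its members. For a pair of particles, this is the jamming rule of~\cite{Hahn25}. Modulo translations by $NL$, the process $(x,\sigma)$ is Feller on a compact space, so it has invariant probabilities. Our results hold for any choice $\pi_N$ of them.

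We observe the system on the diffusive scale, through
\[
X^N(t,u)=\frac1Nx_{\lceil Nu\rceil}(N^2t),\qquad \rho^N(t)=\frac1N\sum_{i=1}^N\delta_{x_i(N^2t)/N}\in\cM,
\]
where $\cM$ is the space of probabilities on $\R/L\mathbb Z$.

Let $H=L^2(0,1)$, with norm $\|\cdot\|$. Let $\cK\subset H$ consist of the functions whose extension by $X(u+1)=X(u)+L$ is nondecreasing. This set is closed and convex, and its bounded subsets are relatively compact. We call $X\in\cK$ a \emph{lift} of $\rho\in\cM$ if it maps the Lebesgue measure to $\rho$ modulo $L$. The lifts of a given $\rho$ differ by the relabellings $X\mapsto X(\cdot+a)$, which preserve distances. The smallest distance between lifts of $\rho$ and $\rho'$ defines a metric $d(\rho,\rho')$ that induces the weak topology on $\cM$.

\subsection{Main results}

The first result defines the pressure. Throughout, $C$ denotes a constant that does not depend on the number of particles.

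\begin{Thm}[Equation of state]\label{thm:eos}
Let $V=W=0$ and $L=\ell$. The stationary mean contact force $P_N(\ell)=\E\,p_i$ depends neither on $i$ nor on $\pi_N$. It converges locally uniformly to a convex decreasing bijection $P$ of $(0,\infty)$. Moreover,
\[
|\ell P(\ell)-T|\le2\bar\chi P(\ell)\quad\text{for all }\ell,\qquad C^{-1}\ell^{-1/3}\le P(\ell)\le C\ell^{-2/3}\quad\text{for }\ell\le1.
\]
\end{Thm}

The ideal gas law thus holds at low density. At high density the pressure is much smaller than $T/\ell$, and the exponent $1/3$ agrees with the scaling argument of~\cite{SRM23}. In particular,
\[
\varphi(\ell)=\int_\ell^LP(r)\,dr
\]
is finite at $\ell=0$. For $X\in\cK$, with almost everywhere derivative $X'$, define
\[
F(X)=\int_0^1\varphi(X'(u))\,du,\qquad \mathcal W(X)=\int_0^1V(X(u))\,du+\frac12\int_0^1\!\!\int_0^1W(X(u)-X(u'))\,du\,du',
\]
and set $F=+\infty$ outside $\cK$. The \emph{free energy} $\cE=F+\mathcal W$ does not depend on the lift. If $\rho$ has absolutely continuous part $\rho_{\rm ac}$ and singular part of mass $m_{\rm s}$, then
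\[
\cE(\rho)=\int\rho_{\rm ac}\,\varphi(1/\rho_{\rm ac})\,dx+\varphi(0)\,m_{\rm s}+\int V\,d\rho+\frac12\int W*\rho\,d\rho .
\]

The functional $F$ is convex and lower semicontinuous~\cite[Theorem 2.34]{AFP00}. Jensen's inequality gives $0\le F\le\varphi(0)$ on $\cK$. The force $B=-\nabla\mathcal W$ is bounded in the supremum norm and is $\lambda$-Lipschitz on $H$ for some $\lambda$. We write $\partial\cE=\partial F-B$, and let $\cC\subset\cM$ be the set of \emph{critical points}, whose lifts satisfy $0\in\partial\cE(X)$.

\medskip
\noindent\textbf{Condition (S).} The set $\cC$ is covered by countably many Lipschitz images of subsets of $\R$. When $V$ is constant, this is only required up to rotations of the ring.
\medskip

\begin{Thm}[Boltzmann law]\label{thm:main}
\mbox{}
\begin{itemize}
\item[(i)] Assume (S). Under $\pi_N$, the density $\rho^N$ satisfies the large deviation principle in $\cM$ with speed $N$ and rate function
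\[
\frac{\cE(\rho)-\min\cE}{T}.
\]
\item[(ii)] If $\cC$ is a single point, the same principle holds for $\rho^N(t_N)$, for arbitrary initial conditions and any $t_N\to\infty$.
\end{itemize}
\end{Thm}

\begin{Prop}\label{prop:S}
Condition (S) holds in the following cases.
\begin{itemize}
\item[(i)] $V$ is arbitrary and the Fourier coefficients of $W$ are nonnegative, for instance $W=0$. Then $\cC$ is a single point.
\item[(ii)] $V=0$ and $W(x)=-\kappa\cos(2\pi x/L)$ with $\kappa\ge0$.
\item[(iii)] $W$ is arbitrary and $V$ is generic. More precisely, for all $W$ and $V_0$ and all large $k$, the set $\cC$ is finite when $V=V_0+V_1$, for Lebesgue-almost every mean-zero trigonometric polynomial $V_1$ of degree at most $k$ with $\|V_1'\|_\infty\le1$.
\end{itemize}
\end{Prop}

The tumbling mechanism therefore affects the macroscopic steady state only through $T$ and $P$. The differences between mechanisms found for pairs in~\cite{HGM23,Hahn25} do not alter the equilibrium form of the rate function. Activity remains visible in the shape of $P$, as the next result shows. We write $\hat\rho=\int e^{2\pi ix/L}d\rho$.

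\begin{Cor}[Clustering]\label{cor:clu}
\mbox{}
\begin{itemize}
\item[(i)] Let $V=W=0$ and $\theta\in(0,1)$. Let $q_N(\varepsilon)$ be the $\pi_N$-probability that some arc of length $\varepsilon N$ contains at least $\theta N$ particles. As $\varepsilon\to0$, the upper and lower limits of $-\frac1N\log q_N(\varepsilon)$ both tend to
\[
\frac1T\Big(\theta\varphi(0)+(1-\theta)\varphi\Big(\frac L{1-\theta}\Big)\Big)\in(0,\infty).
\]
\item[(ii)] Let $V=0$ and $W(x)=-\kappa\cos(2\pi x/L)$ with $\kappa\ge0$. Set $\kappa_c=\inf_{\hat\rho\ne0}2F(\rho)/|\hat\rho|^2$. Then
\[
0<\kappa_c\le2\int_0^LP,\qquad\text{so that }\kappa_c\le CL^{1/3}\text{ for }L\le1 .
\]
If $\kappa<\kappa_c$, then $\rho^N$ converges under $\pi_N$ to the uniform density. If $\kappa>\kappa_c$, there is $r>0$ such that $\pi_N(|\hat\rho^N|\ge r)\to1$. In both cases the exceptional probabilities are exponentially small in $N$.
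\end{itemize}
\end{Cor}

For Brownian point particles of diffusivity $T$, the cost in (i) is infinite and the threshold in (ii) equals $2T$ for every $L$. Jamming RTPs, by contrast, cluster under any given attraction once the density is high enough.

Theorem~\ref{thm:main} rests on a dynamical result, which requires no condition on $V$ or $W$. For $x\in\cK$ and $f\in L^2(0,t_*;H)$, let $X^{x,f}$ be the solution of
\begin{equation}\label{eq:flow}
\partial_tX+\partial\cE(X)\ni f,\qquad X(0)=x.
\end{equation}

\begin{Thm}[Large deviations of trajectories]\label{thm:dyn}
Fix $t_*>0$ and deterministic initial conditions with $X^N(0)\to x$ in $H$. The initial velocities are arbitrary. Then $X^N$ satisfies the large deviation principle in $C([0,t_*];H)$ with speed $N$ and good rate function
\[
\mathcal I(X)=\inf\Big\{\frac1{4T}\int_0^{t_*}\|f(t)\|^2dt\ :\ X=X^{x,f}\Big\}.
\]
\end{Thm}

For a smooth positive density with current $j$, this is the action of macroscopic fluctuation theory,
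\[
\frac1{4T}\iint\frac{\big(j+\partial_xP(1/\rho)+\rho\,\partial_x(V+W*\rho)\big)^2}{\rho}\,dx\,dt.
\]
The theorem also shows that the density does not move in a microscopic time $o(N^2)$. The time scale in Theorem~\ref{thm:main}~(ii) is therefore the right one.

The scope of these results has three limits. We work on a ring with smooth potentials, rather than on the line as in~\cite{Hahn25}. For $N\ge3$, our mechanical jamming rule differs from that of~\cite{HGM25}, where blocked particles stop, and our proofs do not cover that rule. Finally, we do not know whether (S) can be removed from Theorem~\ref{thm:main}~(i).

\section{Equation of state}\label{sec:eos}

In this section the chains $\sigma_i$ are stationary, time is microscopic, and indices are taken modulo $n\ge3$. We write $|\cdot|$ for the supremum norm on $\R^n$, and set $\nabla a_i=a_{i+1}-a_i$ and $\Delta a_i=a_{i+1}-2a_i+a_{i-1}$.

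\subsection{Contact impulses}

Consider~\eqref{eq:model} with prescribed free velocities $u$ and initial gaps $\gamma\ge0$, not all zero. The impulses $\Pi_i(t)=\int_0^tp_i$ satisfy
\[
g(t)=z(t)-\Delta\Pi(t),\qquad z(t)=\gamma+\int_0^t\nabla u ,
\]
and $\Pi_i$ increases only when $g_i=0$. They are determined by $z$, and we denote them by $\Pi[z]$.

\begin{Lem}[Comparison]\label{lem:comp}
Let $\Psi$ have continuous, nonnegative, nondecreasing coordinates on $[0,\tau]$.
\begin{itemize}
\item[(i)] If $z-\Delta\Psi\ge0$, then $\Pi[z]\le\Psi$ on $[0,\tau]$.
\item[(ii)] The same holds on an interval of indices, provided $z-\Delta\Psi\ge0$ at its interior points and $\Pi[z]\le\Psi$ at its endpoints.
\end{itemize}
\end{Lem}

\begin{proof}
Suppose that $\Pi-\Psi$ has a positive maximum. Let $t_0>0$ be the first time at which it is attained, and let $i$ be a maximizing index at that time. Since $\Psi_i$ is nondecreasing, $\Pi_i(t)<\Pi_i(t_0)$ for all $t<t_0$. Hence $g_i(t_0)=0$, and $\Delta(\Pi-\Psi)_i=(z-\Delta\Psi)_i\ge0$ at time $t_0$. Both neighbors of $i$ are then maximizers as well. Repeating the argument, in case (ii) we reach an endpoint, and in case (i) we find that all gaps vanish. Both are impossible.
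\end{proof}

Part (i) shows that $z\mapsto\Pi[z]$ is convex and nonincreasing. It also shows that, for absolutely continuous $\theta$,
\begin{equation}\label{eq:lip}
z'-z=\Delta\theta\quad\Longrightarrow\quad|\Pi[z'](t)-\Pi[z](t)-\theta(t)|\le|\theta(0)|+\int_0^t|\dot\theta| .
\end{equation}
Indeed, if $b(t)$ denotes the right-hand side, we may take $\Psi=\Pi[z]+\theta+b$ for $z'$ and $\Psi=\Pi[z']-\theta+b$ for $z$.

For $a\in\R^n$, set $(Ga)_i=\sum_{j\le i}a_j-\frac in\sum_{j\le n}a_j$. Then $\Delta Ga=\nabla a$ and $|Ga|\le\sum_j|a_j|$. From now on the free velocities are $u_i=v_i+c_i-c_{i-1}$ for a fixed $c\in\R^n$, so that
\begin{equation}\label{eq:data}
z(t)=\gamma+\nabla S(t)+t\Delta c,\qquad g=\gamma-\Delta U,\qquad\text{where }U(t)=\Pi(t)-tc-GS(t).
\end{equation}

Cut each $\sigma_i$ into segments of unit duration, and list the $n\lceil\tau\rceil$ segments covering $[0,\tau]$ particle after particle. They form a Markov chain whose mixing time is bounded independently of $n$ and $\tau$. By~\eqref{eq:lip} with $\theta=G(S'-S)$, changing one segment changes $\Pi_i(\tau)$ by at most $4\bar v$. We can therefore apply McDiarmid's inequality for Markov chains~\cite[Section 2.2]{Paulin15}. For $\tau\ge1$ it gives
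\begin{equation}\label{eq:conc}
\PP(|Z-\E Z|\ge r)\le2\exp\Big(-\frac{r^2}{Cn\tau}\Big),
\end{equation}
where $Z$ is either $\Pi_i(\tau)$ or a sum of the $S_j(\tau)$ over an interval of indices. The constant depends only on $\mathcal Q$ and $v$. In particular,
\begin{equation}\label{eq:concU}
\E|\Pi(\tau)-\E\Pi(\tau)|+\E|U(\tau)-\E U(\tau)|\le C\sqrt{n\tau\log n}.
\end{equation}

\begin{Lem}[Subadditivity]\label{lem:sub}
For all $k\ge1$, one has $\E\max_{j\le k}|U(j\tau)|\le k\,\E|U(\tau)|$.
\end{Lem}

\begin{proof}
Let $z^{(j)},\Pi^{(j)},U^{(j)}$ describe the system restarted from the gaps $\gamma$ with the velocities after time $j\tau$. By~\eqref{eq:data}, the increments of $\Pi$ after time $j\tau$ are given by $\Pi[z^{(j)}-\Delta U(j\tau)]$. Applying~\eqref{eq:lip} with $\theta=-U(j\tau)$ yields $|U((j+1)\tau)-U^{(j)}(\tau)|\le|U(j\tau)|$. The result follows because $U^{(j)}(\tau)$ has the law of $U(\tau)$.
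\end{proof}

\begin{Lem}[Locality]\label{lem:loc}
Let $z$ and $z'$ be of the form~\eqref{eq:data} on rings with $n$ and $n'$ particles. Let $\tau\ge1$, and let $R$ be an integer with $1\le R\le\min(n,n')/3$. Suppose that the velocities can be coupled so that $z_j\ge z_j'+\varepsilon$ for $|j-i|<R$ and $t\le\tau$. If $\E\Pi_j[z](\tau)\le\varepsilon R^2/8$ for all $j$, then
\[
\E\Pi_i[z](\tau)\le\E\Pi_i[z'](\tau)+C\sqrt{(n+n')\tau}.
\]
\end{Lem}

\begin{proof}
By Markov's inequality, the event that both $\Pi_{i\pm R}[z](\tau)$ are at most $\varepsilon R^2/2$ has probability at least $1/2$. On this event, Lemma~\ref{lem:comp}~(ii) with $\Psi_j=\Pi_j[z']+\varepsilon(j-i)^2/2$ gives $\Pi_i[z](\tau)\le\Pi_i[z'](\tau)$. By~\eqref{eq:conc}, both sides lie within $C\sqrt{(n+n')\tau}$ of their means in $L^1$.
\end{proof}

\subsection{Bounds on the pressure}

Take $c=0$ and $\gamma_i=\ell$, and set $m_n(\ell,t)=\E\Pi_i(t)$, which does not depend on $i$. By~\eqref{eq:lip}, changing the initial gaps at fixed total length changes $\Pi$ by an amount that is bounded in time. Hence $m_n(\ell,t)/t$ converges to the mean of $p_i$ under any invariant measure. Thus $P_n(\ell)$ is well defined, convex and nonincreasing.

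\begin{Lem}\label{lem:virial}
There is $c_0>0$ such that, for $1\le k<n/2$,
\begin{gather*}
\ell P_n\le2\bar v\bar\chi,\qquad|\ell P_n-T(1-1/n)|\le2\bar\chi P_n,\\
\ell P_n\le2\bar v\,(k\ell+\bar\chi k^{-1/2}),\qquad2P_n\ge c_0\sqrt k-k^2\ell .
\end{gather*}
\end{Lem}

\begin{proof}
We adapt the virial computation of the swim pressure, see~\cite{Solon15,SRM23}. Choose an invariant measure of $(g,\sigma)$ that is symmetric under cyclic shifts, so that $\E g_i=\ell$. Quantities defined for almost every time are averaged over $[0,1]$.

Let $y$ be the periodic sequence with zero sum such that $\nabla y_i=g_i-\ell$. Then $\dot y_i=v_i-\frac1n\sum_jv_j+p_{i-1}-p_i$. Since clusters move at their mean velocity, $|\dot y_i|\le2\bar v$. Using $p_ig_i=0$, we find
\[
\frac d{dt}\,\frac12\sum_iy_i^2=\sum_iy_iv_i-\ell\sum_ip_i,\qquad\text{so that}\qquad\ell P_n=\E[y_iv_i].
\]
Write $\chi_i=\chi(\sigma_i)$. As $\chi_i+S_i$ is a martingale, the stationarity of $\chi_iy_j$ gives $\E[y_jv_i]=\E[\chi_i\dot y_j]$ for all $i,j$. Therefore
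\[
\ell P_n=\E[\chi_1\dot y_1]=T(1-1/n)+\E[\chi_1(p_0-p_1)],
\]
which proves the first two bounds.

Let $\langle\cdot\rangle_k$ denote the average over the indices $1,\dots,k$. For such indices, $\E|y_i-\langle y\rangle_k|\le2k\ell$. The $\chi_i$ are independent and centered, so
\[
\ell P_n\le\E[\langle y\rangle_k\langle v\rangle_k]+2\bar vk\ell=\E[\langle\chi\rangle_k\langle\dot y\rangle_k]+2\bar vk\ell\le2\bar v\bar\chi k^{-1/2}+2\bar vk\ell .
\]

For the last bound, multiply the inequalities $g_j(1)\ge0$ by $w_j=(k-|j|)_+$ and sum over $|j|<k$. Since $\Pi\ge0$, this gives
\[
2\Pi_0(1)\ge\Big(\sum_{j=-k+1}^0S_j(1)-\sum_{j=1}^kS_j(1)\Big)_+-\sum_jw_jg_j(0).
\]
The bracket is a sum of $k$ i.i.d.\ symmetric, bounded, nondegenerate variables, so the mean of its positive part is at least $c_0\sqrt k$. The last sum has mean $k^2\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eos}]
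Let $c$ be the constant vector $m_n(\ell,\tau)/\tau$, which does not affect the dynamics. Then $\E U(\tau)=0$. Lemma~\ref{lem:sub} and~\eqref{eq:concU} give $|m_n(\ell,k\tau)-k\,m_n(\ell,\tau)|\le Ck\sqrt{n\tau\log n}$. Letting $k\to\infty$, we obtain
\begin{equation}\label{eq:linear}
|m_n(\ell,\tau)-\tau P_n(\ell)|\le C\sqrt{n\tau\log n}.
\end{equation}

The functions $P_n$ are convex and bounded by $C/\ell$, so they are uniformly Lipschitz on compact subsets of $(0,\infty)$. Let $\ell$ range over such a subset, and let $n,n'\in[M,2M]$ with $M$ large. Apply Lemma~\ref{lem:loc} to $z=\ell+\nabla S$ and $z'=\ell-\varepsilon+\nabla S$, with $\tau=M^{3/2}$, $R=\lfloor M/3\rfloor$ and $\varepsilon=M^{-1/4}$. Its hypothesis holds because $m_n(\ell,\tau)\le C\tau=o(\varepsilon R^2)$. Together with~\eqref{eq:linear}, it gives
\[
P_n(\ell)\le P_{n'}(\ell-\varepsilon)+CM^{-1/4}\sqrt{\log M}\le P_{n'}(\ell)+CM^{-1/4}\sqrt{\log M}.
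\]
The roles of $n$ and $n'$ can be exchanged, and the error is summable over dyadic $M$. Hence $P_n$ converges locally uniformly to a convex nonincreasing function $P$.

The bounds on $P$ follow from Lemma~\ref{lem:virial}. We take $k=\lceil\ell^{-2/3}\rceil$ for the upper bound, and $k=\lfloor(c_0/2\ell)^{2/3}\rfloor$ for the lower bound at small $\ell$. They show that $P>0$, $P(0+)=\infty$ and $P(\infty)=0$. A convex function with these properties is strictly decreasing.
\end{proof}

We write $\Lambda=P^{-1}$. This function is convex, hence locally Lipschitz, and
\begin{equation}\label{eq:Lambda}
\Lambda(c)\ge T/c-2\bar\chi .
\end{equation}

\subsection{Static profiles}

A \emph{test pair} $(Y,c)$ consists of a positive $1$-periodic $C^2$ function $c$ and a $C^1$ function $Y\in\cK$ with $Y'=\Lambda(c)$. Set $c_i=c(i/N)$. Let $y$ solve~\eqref{eq:model} with free velocities $v_i+c_i-c_{i-1}$ and initial positions $y_i(0)=NY(i/N)$. Let $Y^N(t,u)=y_{\lceil Nu\rceil}(N^2t)/N$. The added force balances the pressure gradient, and the next result says that the profile then stays in place.

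\begin{Prop}\label{prop:static}
For every test pair and every $t_*$, $\sup_{t\le t_*}\|Y^N(t)-Y\|_\infty\to0$ in probability.
\end{Prop}

\begin{proof}
Let $\tau=N^{3/2}$, and let $z$ be as in~\eqref{eq:data}. We have $\gamma_i=\Lambda(c_i)+O(1/N)$ and $|\tau\Delta c|=O(N^{-1/2})$. On $[0,\tau]$, therefore, $z\ge\frac12\min\Lambda(c)+\nabla S$. By monotonicity and~\eqref{eq:linear}, $\E\Pi_j(\tau)\le C\tau$.

Fix a small $\varepsilon>0$. There is $\delta\in(0,1/3)$ such that, for large $N$,
\[
|z_j(t)-\Lambda(c_i)-\nabla S_j(t)|\le\varepsilon\qquad\text{whenever }|j-i|\le\delta N\text{ and }t\le\tau.
\]
Use Lemma~\ref{lem:loc} with $R=\lfloor\delta N\rfloor$ to compare $z$ with $\Lambda(c_i)\pm2\varepsilon+\nabla S$. By~\eqref{eq:linear} and Theorem~\ref{thm:eos}, uniformly in $i$,
\[
\tau P(\Lambda(c_i)+2\varepsilon)-o(\tau)\le\E\Pi_i(\tau)\le\tau P(\Lambda(c_i)-2\varepsilon)+o(\tau).
\]
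As $\varepsilon$ is arbitrary, $|\E U(\tau)|=o(\tau)$. Then~\eqref{eq:concU} gives $\E|U(\tau)|=o(\tau)$. By Lemma~\ref{lem:sub}, the maximum of $|U(j\tau)|$ over $j\tau\le t_*N^2+\tau$ is $o(N^2)$ in probability.

By~\eqref{eq:conc} and a union bound over integer times, with probability tending to one all sums of the $S_j(t)$ over intervals of indices are $O(N^{7/4})$ on the same time range. Hence $w(t)=\Pi(t)-tc$ is $o(N^2)$ at the times $j\tau$. Since $\Pi$ is nondecreasing, this extends to all $t\le t_*N^2$.

Finally, $y_i(t)-y_i(0)=S_i(t)+w_{i-1}(t)-w_i(t)$. So the sum of $y_i(t)-y_i(0)$ over any interval of at most $N$ indices is $o(N^2)$, uniformly in $t$. Because $y_i(t)$ is nondecreasing in $i$, it lies between its averages over the $\lfloor\eta N\rfloor$ preceding and following indices. As $Y$ is Lipschitz, $|y_i(t)-y_i(0)|\le C\eta N+o(N)$ for every $\eta\in(0,1)$.
\end{proof}

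\section{Large deviations of trajectories}\label{sec:dyn}

\subsection{The macroscopic equation}

We use the following facts from~\cite[Theorem 3.6 and Proposition 3.6]{Brezis73}. For $x\in\cK$ and $f\in L^2(0,t_*;H)$, the equation $\partial_tX+\partial F(X)\ni f$ has a unique solution $X\in H^1(0,t_*;H)$ with $X(0)=x$. Along it, $F(X)$ is absolutely continuous with derivative $\langle f-\partial_tX,\partial_tX\rangle$. A continuous path starting from $x$ is this solution if and only if
\begin{equation}\label{eq:benilan}
\tfrac12\|X(t)-Y\|^2\le\tfrac12\|X(s)-Y\|^2+\int_s^t\langle f-\eta,X-Y\rangle
\end{equation}
for all $s\le t$ and all $(Y,\eta)$ in the graph of $\partial F$. Since $B$ is Lipschitz, a fixed point argument gives existence and uniqueness for~\eqref{eq:flow}.

\begin{Lem}\label{lem:core}
As $(Y,c)$ ranges over the test pairs, the points $(Y,c')$ form a dense subset of the graph of $\partial F$ in $H\times H$.
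\end{Lem}

\begin{proof}
Let $X\in\cK$. Convexity gives $\varphi(X')\ge\varphi(Y')-c\,(X'-Y')$. The singular part of the measure $dX$ is nonnegative and $c>0$, so
\[
F(X)-F(Y)\ge-\int c\,d(X-Y)=\langle c',X-Y\rangle .
\]
Thus $c'\in\partial F(Y)$.

The resolvent $(\mathrm{Id}+\partial F)^{-1}$ is a contraction, so it remains to show that the sums $Y+c'$ are dense in $H$. Smooth functions $\psi$ with $\psi(u+1)=\psi(u)+L$ are dense. For such $\psi$, consider the periodic problem
\[
-c''=\Lambda(c)-\psi'.
\]
The constant $P(\max\psi')\le P(L)$ is a subsolution. Any periodic solution of $-q''=L-\psi'$ with $q\ge P(L)$ is a supersolution, and such a $q$ exists because $L-\psi'$ has mean zero. Hence there is a $C^2$ solution $c$ between the two. Then $Y=\psi-c'$ satisfies $Y'=\Lambda(c)$, and $(Y,c)$ is a test pair.
\end{proof}

Fix a countable family of test pairs that is dense in this sense. The corresponding profiles $Y$ are dense in $\cK$, because the domain of $\partial F$ is.

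\begin{Lem}[Stability]\label{lem:stab}
Let $X_n:[0,t_*]\to\cK$ be continuous, with $X_n(0)\to x$, and let $f_n\to f$ weakly in $L^2(0,t_*;H)$. Suppose that for each pair of the family, uniformly in $s\le t$,
\begin{equation}\label{eq:approx}
\tfrac12\|X_n(t)-Y\|^2\le\tfrac12\|X_n(s)-Y\|^2+\int_s^t\langle f_n+B(X_n)-c',X_n-Y\rangle+o(1)\Big(1+\sup_{[0,t_*]}\|X_n\|\Big).
\end{equation}
Then $X_n\to X^{x,f}$ in $C([0,t_*];H)$.
\end{Lem}

\begin{proof}
Taking $s=0$ and one fixed pair shows that $\sup\|X_n\|$ is bounded. The paths thus take values in a compact subset of $\cK$. Given $\delta>0$, cover this subset by finitely many balls of radius $\delta$ centered at profiles of the family. Choosing $Y$ within $\delta$ of $X_n(s)$ in~\eqref{eq:approx}, we get
\[
\|X_n(t)-Y\|^2\le\delta^2+C_\delta\sqrt{t-s}+o(1).
\]
So the paths are asymptotically equicontinuous, and every subsequence has a further subsequence that converges uniformly. Any limit $X$ satisfies~\eqref{eq:benilan} with $f+B(X)$ in place of $f$, first for the family and then, by density, for the whole graph. Hence $X=X^{x,f}$.
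\end{proof}

In particular, $X^{x,f}$ is sequentially continuous in $(x,f)$ for the weak topology on $f$. It follows that $\mathcal I$ is a good rate function.

\subsection{Rare velocity histories}

A \emph{history} is a realization of $(\sigma_1,\dots,\sigma_N)$ on $[0,\lceil t_*N^2\rceil]$, seen as a list of unit segments $\zeta=(\zeta_j)$ as in Section~\ref{sec:eos}. Let $\mathbf P$ be its law under stationary initial velocities. It determines the field
\[
\xi^N(t,u)=Nv_{\lceil Nu\rceil}(N^2t).
\]
In the rest of this section, norms of space-time fields are taken in $L^2([0,t_*]\times[0,1])$. Let $\Av_k$ be the averaging operator on the partition of $[0,t_*]\times[0,1]$ into $2^k\times2^k$ equal rectangles.

\begin{Lem}\label{lem:noise}
For each $k$ and any law of the initial velocities, $\Av_k\xi^N$ satisfies the large deviation principle in the range of $\Av_k$, with speed $N$ and rate function $\|f\|^2/(4T)$.
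\end{Lem}

\begin{proof}
The principal eigenvalue of $\mathcal Q+\varepsilon\,\mathrm{diag}(v)$ is $T\varepsilon^2+O(\varepsilon^3)$, with eigenvector $1+O(\varepsilon)$. From any initial state, therefore,
\[
\log\E e^{\varepsilon S_i(t)}=t\,(T\varepsilon^2+O(\varepsilon^3))+O(\varepsilon).
\]
Let $\theta$ be in the range of $\Av_k$, and let $\theta_i(t)$ be the mean of $\theta(t,\cdot)$ on $((i-1)/N,i/N]$. Then
\[
N\langle\theta,\xi^N\rangle=\frac1N\sum_i\int_0^{t_*N^2}\theta_i(t/N^2)\,v_i(t)\,dt.
\]
Independence and the Markov property give $\log\E e^{N\langle\theta,\xi^N\rangle}=NT\|\theta\|^2+O(1)$. The G\"artner--Ellis theorem~\cite{DZ98} applies.
\end{proof}

We also need Samson's inequality~\cite[Theorem 1]{Samson00}. Let $\Gamma$ be the upper triangular matrix with unit diagonal defined as follows. For $j<j'$, $\Gamma_{jj'}^2$ is the largest total variation distance between two conditional laws of $(\zeta_l)_{l\ge j'}$ under $\mathbf P$, given values of $(\zeta_l)_{l\le j}$ that differ only at $l=j$. Then, for every law $\mathbf Q$,
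\begin{equation}\label{eq:samson}
\inf\ \E\sum_j\PP(\zeta_j\ne\tilde\zeta_j\mid\tilde\zeta)^2\le C\,\|\Gamma\|_{\rm op}^2\,\mathrm{Ent}(\mathbf Q\mid\mathbf P).
\end{equation}
Here the infimum runs over the couplings of $\zeta\sim\mathbf P$ and $\tilde\zeta\sim\mathbf Q$, and $C$ is universal. In our case $\Gamma_{jj'}$ decays geometrically in $j'-j$, so $\|\Gamma\|_{\rm op}$ is bounded independently of $N$.

The next proposition is the key step. It says that every event of exponentially small probability contains a history along which the system follows~\eqref{eq:flow}.

\begin{Prop}\label{prop:key}
In the setting of Theorem~\ref{thm:dyn}, let $\Omega_N$ be sets of histories with $\PP(\Omega_N)\ge e^{-MN}$ for infinitely many $N$, where $M$ is fixed. Then there are $f\in L^2(0,t_*;H)$ and, along a subsequence, histories $\tilde\zeta\in\Omega_N$ for which
\[
\Av_k\xi^N\to\Av_kf\quad\text{for every }k,\qquad X^N\to X^{x,f}\quad\text{in }C([0,t_*];H).
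\]
\end{Prop}

\begin{proof}
\emph{Typical histories.} By Proposition~\ref{prop:static}, Lemma~\ref{lem:noise} and a diagonal argument, there are sets $A_N$ with $\mathbf P(A_N)\to1$ that have the following property. For each $k$ and each test pair of the countable family,
\begin{equation}\label{eq:typical}
\|\Av_k\xi^N\|+\sup_{t\le t_*}\|Y^N(t)-Y\|_\infty\to0\qquad\text{uniformly on }A_N.
\end{equation}

\emph{Choice of the rare history.} We have $\mathbf P(\Omega_N)\ge(\min\pi_{\mathcal Q})^N\PP(\Omega_N)$. So $\mathbf Q=\mathbf P(\cdot\mid\Omega_N)$ has relative entropy at most $CN$. Take a coupling for which the expectation in~\eqref{eq:samson} is at most $CN$. By Markov's inequality, for large $N$ there is $\tilde\zeta\in\Omega_N$ such that
\[
\sum_j\PP(\zeta_j\ne\tilde\zeta_j\mid\tilde\zeta)^2\le2CN\qquad\text{and}\qquad\PP(\zeta\in A_N\mid\tilde\zeta)\ge\tfrac12 .
\]
Fix this $\tilde\zeta$, and let $\nu$ be the law of $\zeta$ given $\tilde\zeta$ and $\{\zeta\in A_N\}$. Then $\nu$ is carried by $A_N$, and $\sum_j\nu(\zeta_j\ne\tilde\zeta_j)^2\le8CN$.

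Write $\tilde\xi^N$ and $\xi^N$ for the fields of $\tilde\zeta$ and $\zeta$, and set
\[
f_N=\int(\tilde\xi^N-\xi^N)\,d\nu,\qquad a_N=\int|\tilde\xi^N-\xi^N|\,d\nu .
\]
Each segment corresponds to a cell of area $N^{-3}$, on which $a_N\le2\bar vN\,\nu(\zeta_j\ne\tilde\zeta_j)$. Consequently
\begin{equation}\label{eq:L2}
\|f_N\|^2\le\|a_N\|^2\le4\bar v^2N^2\cdot N^{-3}\cdot8CN=O(1).
\end{equation}
Along a subsequence, $f_N$ converges weakly to some $f$. By~\eqref{eq:typical}, $\Av_k\tilde\xi^N\to\Av_kf$ for every $k$.

\emph{Comparison with the test systems.} Let $x(\cdot)$ be the particle system driven by $\tilde\zeta$, and let $y(\cdot)$ be a test system driven by $\zeta\in A_N$. Denote their gaps by $g,g'$ and their contact forces by $p,p'$. The contact forces contribute
\[
\sum_i(p_i-p_i')(g_i-g_i')=-\sum_i(p_ig_i'+p_i'g_i)\le0
\]
to the derivative of $\frac12\sum_i(x_i-y_i)^2$. After rescaling, this gives
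\[
\frac d{dt}\,\frac12\|X^N-Y^N\|^2\le\big\langle\tilde\xi^N-\xi^N+B(X^N)-c_N',\ X^N-Y^N\big\rangle,
\]
where $c_N'(u)=N(c_{\lceil Nu\rceil}-c_{\lceil Nu\rceil-1})$ converges uniformly to $c'$.

Integrate over $[s,t]$, and replace $Y^N$ by $Y$ and $c_N'$ by $c'$. By~\eqref{eq:typical}, the resulting error is at most
\[
o(1)\Big(1+\sup\|X^N\|+\iint|\tilde\xi^N-\xi^N|\Big),
\]
uniformly in $\zeta\in A_N$. Now average over $\zeta\sim\nu$. The path $X^N$ does not depend on $\zeta$, so the forcing term becomes $f_N$. The last error term averages to $\iint a_N$, which is bounded by~\eqref{eq:L2}. We obtain~\eqref{eq:approx}, and Lemma~\ref{lem:stab} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
\emph{Upper bound.} Let $\mathcal D$ be closed, and suppose that $\limsup\frac1N\log\PP(X^N\in\mathcal D)>-a$. For each $k$, Lemma~\ref{lem:noise} gives $\PP(\|\Av_k\xi^N\|^2\ge4Ta)\le e^{-aN+o(N)}$. Hence, if $k_N\to\infty$ slowly enough, the events
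\[
\Omega_N=\{X^N\in\mathcal D,\ \|\Av_{k_N}\xi^N\|^2\le4Ta\}
\]
have probability at least $e^{-aN}$ for infinitely many $N$. Proposition~\ref{prop:key} provides $f$ such that $X^{x,f}\in\mathcal D$ and $\|\Av_kf\|^2\le4Ta$ for all $k$. Thus $\inf_{\mathcal D}\mathcal I\le a$.

\emph{Lower bound.} Let $\mathcal O$ be an open set containing $X^{x,f}$. By Lemma~\ref{lem:noise}, if $k_N\to\infty$ slowly enough, the events $D_N=\{\|\Av_{k_N}(\xi^N-f)\|<1/k_N\}$ satisfy
\[
\liminf\frac1N\log\PP(D_N)\ge-\frac{\|f\|^2}{4T}.
\]
Suppose that, for some $M$, the event $D_N\cap\{X^N\notin\mathcal O\}$ has probability at least $e^{-MN}$ for infinitely many $N$. Proposition~\ref{prop:key} then yields $\tilde f$ with $X^{x,\tilde f}\notin\mathcal O$ and $\Av_k\tilde f=\Av_kf$ for all $k$. This forces $\tilde f=f$, a contradiction. So that event is superexponentially unlikely, and the lower bound follows.
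\end{proof}

\section{Invariant measures}\label{sec:inv}

\subsection{Transition costs}

Let $I_t(\rho,\rho')$ be the infimum of $\frac1{4T}\int_0^t\|f\|^2$ over the solutions of~\eqref{eq:flow} that go from a lift of $\rho$ to a lift of $\rho'$ in time $t$. Write $I=I_1$. Since~\eqref{eq:flow} commutes with relabellings, the initial lift can be chosen freely. By Lemma~\ref{lem:stab}, $I_t$ is lower semicontinuous on $\cM^2$, and the infimum is attained whenever it is finite.

\begin{Lem}\label{lem:cost}
For every $t>0$, the following hold.
\begin{itemize}
\item[(i)] $\cE(\rho)/T+I_t(\rho,\rho')=\cE(\rho')/T+I_t(\rho',\rho)$.
\item[(ii)] $I_t$ is bounded, and $|\sqrt{I_t(\rho,\rho')}-\sqrt{I_t(\tilde\rho,\rho')}|\le C_t\,d(\rho,\tilde\rho)$.
\item[(iii)] $I_t(\rho,\rho')+I_t(\rho',\rho)=0$ if and only if $\rho=\rho'\in\cC$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Write the control of a path as $f=\partial_tX+\eta$ with $\eta\in\partial\cE(X)$. The reversed path is driven by $-\partial_tX+\eta$. The two costs differ by $\frac1T\int\langle\partial_tX,\eta\rangle=(\cE(\rho')-\cE(\rho))/T$.

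(ii) Let $X=X^{x,f}$ and $\tilde x\in\cK$. On $[0,t)$, let $\tilde X$ start from $\tilde x$ and be driven by
\[
f(s)-\Big(\lambda+\frac1{t-s}\Big)\big(\tilde X(s)-X(s)\big).
\]
Monotonicity of $\partial F$ gives $\|\tilde X(s)-X(s)\|\le(1-s/t)\|\tilde x-x\|$. So $\tilde X$ ends at $X(t)$, and the added control has norm at most $(\lambda+1/t)\|\tilde x-x\|$ at all times. This proves the Lipschitz bound.

For boundedness, let $\rho''$ be reached from $\rho'$ with $f=0$. By (i), $I_t(\rho'',\rho')\le(\sup\cE-\min\cE)/T<\infty$. The Lipschitz bound extends this to every starting point, because $\cM$ is bounded.

(iii) If both costs vanish, then $\cE(\rho)=\cE(\rho')$ by (i), and there is a path from $\rho$ to $\rho'$ with $f=0$. Along it, $\cE$ decreases by $\int\|\partial_tX\|^2$. So the path is constant and $0\in\partial\cE(X)$. The converse is clear.
\end{proof}

By (iii) and lower semicontinuity, $\cC$ is compact. It contains the minimizers of $\cE$.

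Theorem~\ref{thm:dyn} holds along subsequences, with the same proof. Applying it to convergent lifts of worst-case initial conditions gives uniform bounds. For closed sets $\mathcal A,\mathcal D\subset\cM$ and an open set $\mathcal O\subset\cM$, they read
\begin{equation}\label{eq:uniform}
\begin{aligned}
\limsup\frac1N\log\sup\PP(\rho^N(t)\in\mathcal D)&\le-\inf_{\rho\in\mathcal A}\ \inf_{\mathcal D}I_t(\rho,\cdot),\\
\liminf\frac1N\log\inf\PP(\rho^N(t)\in\mathcal O)&\ge-\sup_{\rho\in\mathcal A}\ \inf_{\mathcal O}I_t(\rho,\cdot),
\end{aligned}
\end{equation}
where the supremum and infimum on the left run over all initial states with $\rho^N(0)\in\mathcal A$.

\subsection{The Boltzmann law}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
The space $\cM$ is compact. Hence every subsequence has a further subsequence along which $\rho^N$ satisfies, under $\pi_N$, a large deviation principle with some rate function $J$~\cite[Lemma 4.1.23]{DZ98}. Since $\min J=0$, it is enough to show that
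\[
h=J-\cE/T
\]
is constant.

\emph{Step 1: regularity of $h$.} Apply~\eqref{eq:uniform} to small balls. The cost $I_t$ is lower semicontinuous, and it is continuous in its first argument. It follows that, for the stationary process, the pair $(\rho^N(0),\rho^N(t))$ satisfies the large deviation principle with rate function $J(\rho)+I_t(\rho,\rho')$; see~\cite[Theorem 4.1.11]{DZ98}. The second marginal is again the stationary law, so
\begin{equation}\label{eq:fixed}
J(\rho')=\min_\rho\big(J(\rho)+I_t(\rho,\rho')\big)\qquad\text{for all }t>0.
\end{equation}
In particular, $J$ is bounded. By Lemma~\ref{lem:cost}~(i), the case $t=1$ reads $h(\rho')=\min_\rho(h(\rho)+I(\rho',\rho))$. Lemma~\ref{lem:cost}~(ii) now shows that $h$ is Lipschitz. As $I(\rho,\rho)=0$ on $\cC$, it also shows that
\[
|h(\rho)-h(\rho')|\le C\,d(\rho,\rho')^2\qquad\text{for }\rho,\rho'\in\cC .
\]

Consider the part of $\cC$ that lies in a Lipschitz image of a bounded subset of $\R$. For every $n$, its image under $h$ is covered by $n$ intervals of length $O(n^{-2})$, so it is Lebesgue-null. If $V$ is constant, the rotations of a critical point form a Lipschitz curve in $\cC$. Its image under $h$ is a null interval, so $h$ is constant on it. Under (S), we conclude that $h(\cC)$ is a compact null set.

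\emph{Step 2: choice of a level.} Suppose that $h$ is not constant. Since $\cM$ is connected, $h$ takes a value $a$ such that $[a-\delta,a+\delta]\cap h(\cC)=\emptyset$ for some $\delta>0$. By Lemma~\ref{lem:cost}~(iii) and compactness,
\[
\kappa_0=\min\{I(\rho,\rho')+I(\rho',\rho):\rho,\rho'\in\cM,\ |h(\rho)-a|\le\delta\}>0 .
\]
Take $A>2\sup J/\delta$, and let $w$ minimize $J+A|h-a|$ over $\cM$. Then $|h(w)-a|<\delta/2$, and
\begin{equation}\label{eq:ekeland}
J(\rho)\ge J(w)-A|h(\rho)-h(w)|\qquad\text{for all }\rho\in\cM .
\end{equation}
By~\eqref{eq:fixed}, there is $w'$ with $J(w)=J(w')+I(w',w)$. Equivalently, $h(w)-h(w')=I(w,w')$. If this quantity were zero, then $I(w',w)\ge\kappa_0$, and $J(w')\le J(w)-\kappa_0$ would contradict~\eqref{eq:ekeland}. Hence $h(w')<h(w)$.

\emph{Step 3: balance of fluxes.} Let $0<\varepsilon<h(w)-h(w')$ and $b=h(w)-\varepsilon$. By stationarity,
\[
\PP\big(h(\rho^N(0))<b\le h(\rho^N(1))\big)=\PP\big(h(\rho^N(1))<b\le h(\rho^N(0))\big).
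\]
The event on the left contains a neighborhood of $(w',w)$, so its probability is at least $e^{-NJ(w)-o(N)}$. The upper bound for the event on the right then provides $\rho,\rho'$ with
\[
h(\rho)\ge b\ge h(\rho'),\qquad J(\rho)+I(\rho,\rho')\le J(w).
\]
Put $D=h(\rho)-h(\rho')\ge0$. By Lemma~\ref{lem:cost}~(i),
\[
J(\rho')+I(\rho',\rho)\le J(w)-D .
\]
An optimal path from $\rho'$ to $\rho$ passes through a point $\rho''$ with $h(\rho'')=b$. By~\eqref{eq:fixed}, $J(\rho'')\le J(w)-D$, and so~\eqref{eq:ekeland} gives $D\le A\varepsilon$. Thus $h(\rho)$ and $h(\rho')$ both lie within $(A+1)\varepsilon$ of $h(w)$. Applying~\eqref{eq:ekeland} to $\rho$ and $\rho'$, we find
\[
I(\rho,\rho')+I(\rho',\rho)\le2A(A+1)\varepsilon .
\]
For small $\varepsilon$, this contradicts the definition of $\kappa_0$.
\end{proof}

\subsection{Convergence towards the Boltzmann law}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
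Let $\cC=\{\rho_*\}$ and $J_*=(\cE-\cE(\rho_*))/T$. We apply the Markov property at time $t_N-k$ and use~\eqref{eq:uniform} with $\mathcal A=\cM$. It then suffices to show that $I_k(\rho,\rho')\to J_*(\rho')$ uniformly as the integer $k$ tends to infinity.

Following the uncontrolled flow for a time $k-1$ shows that $I_k\le\sup I$. Let $\rho_0,\dots,\rho_k$ be the positions at integer times of a path whose cost is at most $\sup I$. By Lemma~\ref{lem:cost}~(i),
\[
\sum_{j<k}\big(I(\rho_j,\rho_{j+1})+I(\rho_{j+1},\rho_j)\big)\le C .
\]
Fix $\delta>0$. By Lemma~\ref{lem:cost}~(iii) and compactness, there is $k_\delta$ such that, if $k\ge k_\delta$, some $\rho_j$ with $j<k_\delta$ lies within $\delta$ of $\rho_*$.

Apply this first to an optimal path from $\rho$ to $\rho'$. Replacing $\rho_j$ by $\rho_*$ in the step from $j$ to $j+1$ changes its cost by at most $C\delta$. By Lemma~\ref{lem:cost}~(i), every path from $\rho_*$ to $\rho'$ costs at least $J_*(\rho')$. Hence $I_k(\rho,\rho')\ge J_*(\rho')-C\delta$.

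Apply it next to the uncontrolled flow from $\rho$. Once this flow is within $\delta$ of $\rho_*$, it can be steered to $\rho_*$ at cost $C\delta^2$ and kept there at no cost. So $I_k(\rho,\rho_*)\le C\delta^2$ for $k\ge k_\delta$. The same holds for $\rho'$, and reversal gives $I_k(\rho_*,\rho')\le J_*(\rho')+C\delta^2$. Thus $I_k(\rho,\rho')\le J_*(\rho')+C\delta^2$ for $k\ge2k_\delta$.
\end{proof}

\section{Critical points and clustering}\label{sec:clu}

Define the chemical potential $\mu(r)=\varphi(1/r)+P(1/r)/r$. The function $c\mapsto\mu(1/\Lambda(c))$ is a primitive of $\Lambda$. Moreover, the slope of $P$ is bounded away from zero on bounded sets. Hence $\mu$ is increasing, with slope bounded away from zero on compact subsets of $(0,\infty)$.

\begin{Lem}\label{lem:EL}
Suppose that $\|V'\|_\infty+\|W'\|_\infty\le A$, where $A>0$. Every $\rho\in\cC$ has a continuous density with values in an interval $[r_0,r_1]\subset(0,\infty)$ that depends on the potentials only through $A$. Furthermore,
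\[
\mu(\rho)+V+W*\rho\quad\text{is constant}.
\]
\end{Lem}

\begin{proof}
Let $X$ be a lift of $\rho$ and $\Phi=V+W*\rho$, so that $-\Phi'(X)\in\partial F(X)$. By Lemma~\ref{lem:core}, there are test pairs with $Y_n\to X$ and $c_n'\to-\Phi'(X)$ in $H$. Each $c_n$ takes the value $P(L)$, because $\int\Lambda(c_n)=L$. Along a subsequence, $c_n$ therefore converges uniformly to some $c\ge0$ with $c'=-\Phi'(X)$. This limit is $A$-Lipschitz and at most $P(L)+A$.

By Fatou's lemma and~\eqref{eq:Lambda},
\[
L\ge\int_0^1\frac{T\,du}{\min c+Au}-2\bar\chi ,
\]
which bounds $\min c$ away from zero. Hence $X'=\Lambda(c)$, and the density $\rho(X(u))=1/\Lambda(c(u))$ is continuous and bounded as claimed. Finally, the derivative of $\mu(\rho(X(u)))$ is $\Lambda(c)c'=-\Phi'(X)X'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
Let $\rho$ and $\tilde\rho$ be critical for potentials that obey a common bound $A$, and let $\Phi$ and $\tilde\Phi$ be the corresponding fields $V+W*\rho$. By Lemma~\ref{lem:EL}, there is $c_1>0$, depending on the potentials only through $A$, such that
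\begin{equation}\label{eq:mono}
c_1\|\rho-\tilde\rho\|_{L^2}^2\le\int(\mu(\rho)-\mu(\tilde\rho))(\rho-\tilde\rho)=-\int(\Phi-\tilde\Phi)(\rho-\tilde\rho).
\end{equation}

(i) The right-hand side equals $-\int(\rho-\tilde\rho)\,W*(\rho-\tilde\rho)\le0$. Hence $\rho=\tilde\rho$.

(ii) After a rotation, $\hat\rho$ is a number $r\in[0,1]$, and $\Phi(x)=-\kappa r\cos(2\pi x/L)$. By~\eqref{eq:mono}, $\|\rho-\tilde\rho\|_{L^2}\le C|r-\tilde r|$. The densities are bounded below, so comparing inverse distribution functions gives $d(\rho,\tilde\rho)\le C|r-\tilde r|$. Up to rotations, $\cC$ is thus a Lipschitz image of a subset of $[0,1]$.

(iii) Take $A=\|V_0'\|_\infty+\|W'\|_\infty+1$. Adding a constant to $W$, we may assume that it has mean zero. Split $W=W_{\le k}+W_{>k}$ into low and high Fourier modes. For large $k$, convolution with $W_{>k}$ has norm at most $c_1/2$ on $L^2$. Let $\mathcal P_k$ be the finite-dimensional space of mean-zero trigonometric polynomials of degree at most $k$.

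To an admissible $V_1$ and a corresponding critical point $\rho$, associate
\[
\Phi_1=V_1+W_{\le k}*\rho\in\mathcal P_k .
\]
These polynomials form a bounded set. By~\eqref{eq:mono}, $\frac{c_1}2\|\rho-\tilde\rho\|_{L^2}\le\|\Phi_1-\tilde\Phi_1\|_{L^2}$. So $\rho$ is a Lipschitz function of $\Phi_1$, and hence so is $V_1=\Phi_1-W_{\le k}*\rho$. Extend the map $\Phi_1\mapsto V_1$ to a Lipschitz map from a ball of $\mathcal P_k$ into $\mathcal P_k$. By the area formula, almost every $V_1$ has finitely many preimages, and therefore finitely many critical points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clu}]
We first bound $F$ from below. The function $\varphi(\ell)+P(L)(\ell-L)$ is nonnegative, and it is at least $c_2(L-\ell)^2$ on $[0,L]$ for some $c_2>0$. Since $\int X'\le L$, we get $F(X)\ge c_2\int(L-X')_+^2$. The oscillation of the periodic function $X(u)-Lu$ is at most its total decrease $\int(L-X')_+$. Hence
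\begin{equation}\label{eq:coercive}
\operatorname{osc}\big(X(u)-Lu\big)\le C\sqrt{F(X)} .
\end{equation}
In particular, $F$ vanishes only at the uniform density.

(i) As $\varepsilon\to0$, the closed sets $\{\rho:\text{some closed arc of length }\varepsilon\text{ has mass at least }\theta\}$ decrease to the set of measures with an atom of mass at least $\theta$. By lower semicontinuity and compactness, the minima of $F$ on these sets converge to its minimum on the limit set. A lift of a measure in the limit set is constant on an interval of length $\theta$. By Jensen's inequality, the minimum is therefore $\theta\varphi(0)+(1-\theta)\varphi(L/(1-\theta))$. It is attained by an atom of mass $\theta$ on a uniform background. The same measures with an atom of mass $\theta'>\theta$ lie in the interior of each closed set. We conclude with Theorem~\ref{thm:main}, letting $\theta'\downarrow\theta$ in the lower bound.

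(ii) Here $\cE=F-\frac\kappa2|\hat\rho|^2$. Since $\int_0^1e^{2\pi iu}du=0$, inequality~\eqref{eq:coercive} gives $|\hat\rho|\le C\sqrt{F(\rho)}$, so $\kappa_c>0$. Testing the infimum with a Dirac mass gives $\kappa_c\le2\varphi(0)=2\int_0^LP$. By Theorem~\ref{thm:eos}, this is at most $CL^{1/3}$ for $L\le1$.

If $\kappa<\kappa_c$, then $\cE\ge(1-\kappa/\kappa_c)F$, and the uniform density is the only minimizer. If $\kappa>\kappa_c$, then $\min\cE<0$, and every minimizer satisfies $\frac\kappa2|\hat\rho|^2\ge-\min\cE>0$. Both conclusions now follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:S}~(ii).
\end{proof}

\end{document}
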